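\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes_{\alpha}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}

\title{The primitive ideal space of the minimal tensor product of C$^{\ast}$-algebras}
\author{Claude}
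\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the spaces that occur as $\Prim(A\ot B)$ when $A$ and $B$ range over the separable C$^{\ast}$-algebras with prescribed primitive ideal spaces $X$ and $Y$. It is known that $X\times Y$ is a dense retract of $\Prim(A\ot B)$, and that the retraction maps each point into its own closure. We prove that every second countable, locally compact, sober space with these two properties occurs. Thus every failure of Tomiyama's property (F) that the known constraints allow does take place. In particular, if $B$ is simple and $A$ has a single non-trivial ideal $I$, then $\ker(q_I\otimes\id)/(I\ot B)$ can have an arbitrary primitive ideal space. We also show that the sets of discontinuity of fibrewise tensor products of separable continuous bundles with simple fibres are precisely the meagre $F_\sigma$ sets.
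\end{abstract}

This paper concerns the extent to which the ideal structures of C$^{\ast}$-algebras $A$ and $B$ control that of their minimal tensor product $A\ot B$. For ideals $I\subseteq A$, $J\subseteq B$ and $M\subseteq A\ot B$ put
\begin{gather*}
\Phi(I,J)=\ker(q_I\otimes q_J),\qquad \Delta(I,J)=I\ot B+A\ot J,\\
\Psi(M)=\big(\{a: a\otimes B\subseteq M\},\ \{b: A\otimes b\subseteq M\}\big),
\end{gather*}
where $q_I$ and $q_J$ are the quotient maps. Suppose that $A$ and $B$ are separable, so that prime, factorial and primitive ideals coincide. Then $\Phi$ and $\Psi$ restrict to continuous maps between $\Prim(A)\times\Prim(B)$ and $\Prim(A\ot B)$, and
\begin{equation}\label{e:known}
\Psi\circ\Phi=\id,\qquad \Phi\text{ has dense range},\qquad \Phi(\Psi(M))\in\overline{\{M\}}\ \text{ for all } M .
\end{equation}
These facts come from work of Wulfsohn~\cite{wulfsohn}, Guichardet~\cite{guichardet}, Blanchard and Kirchberg~\cite{bk} and Lazar~\cite{lazar}. They are collected in~\cite[Propositions 2.1 and 4.1]{mcc}.

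The map $\Phi$ is onto exactly when $A\ot B$ has Tomiyama's property (F)~\cite{tomiyama,lazar}, and this is the case if either factor is exact~\cite{bk}. Wassermann showed that property (F) can fail~\cite{wass76,wass78}. Kirchberg and Wassermann~\cite{kw} and Archbold~\cite{arch} related its failure to discontinuity of fibrewise tensor products of C$^{\ast}$-bundles. Without property (F), McConnell~\cite{mcc} was able to compute the complete regularisation $\mathrm{Glimm}(A\ot B)$ of $\Prim(A\ot B)$; see also~\cite{mcc2}. The additional primitive ideals disappear on passing to this quotient, and the space $\Prim(A\ot B)$ itself has remained obscure. We know of no pair without property (F) for which it has been completely determined.

Our main result (Theorem~\ref{t:main}) says that (\ref{e:known}) is the whole truth for separable algebras. Let $X$, $Y$ and $Z$ be second countable, locally compact, sober spaces, and let $i:X\times Y\to Z$ and $r:Z\to X\times Y$ be continuous maps that satisfy (\ref{e:known}) in place of $\Phi$ and $\Psi$. We construct separable C$^{\ast}$-algebras with
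\[
\Prim(A)=X,\qquad \Prim(B)=Y,\qquad \Prim(A\ot B)=Z,\qquad \Phi=i,\qquad\Psi=r .
\]
The degenerate case in which $Y$ is a point and $Z=X$ is the inverse problem for a single primitive ideal space, studied by Harnisch and Kirchberg~\cite{hk}. It needs only \S\ref{s:res} and \S\ref{s:pimsner}. Our concern is with the points of $Z$ outside $i(X\times Y)$, which no elementary tensor can distinguish from their images under $i\circ r$.

In \S\ref{s:res} we present $Z$ as an open image of a closed subset of the plane that has many continuous self-maps over $Z$. In \S\ref{s:pimsner} we use Toeplitz--Pimsner algebras, following~\cite{kumjian,hk}, to reduce the problem to finding algebras $A_0$, $B_0$ and completely positive maps on each of them, such that $A_0\ot B_0$ has the right lattice of invariant ideals.

The additional ideals will come from the action of $M_N\otimes M_N^{\op}$ on $M_N$. The idea of obtaining ideals from a spectral gap in this action goes back to Wassermann~\cite{wass90}; see also~\cite{jp,ozawa}. Since we must account for \emph{all} ideals, we need the exact limiting norms for Gaussian matrices, and these are found in \S\ref{s:gue}.

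In \S\ref{s:bundles} we construct $A_0$ and $B_0$ as continuous bundles. Their matrix fibres are indexed by the nodes of a forest, and each node observes a small rectangle in $X\times Y$. The completely positive maps pass from a node to its children. In \S\ref{s:ideals} we list the primitive ideals of $A_0\ot B_0$ and determine the invariant ideals. The main theorem follows in \S\ref{s:main}, and \S\ref{s:examples} contains applications.

Ideals are closed and two-sided, and $\odot$ denotes the algebraic tensor product. A space is \emph{locally compact} if each point has a base of compact neighbourhoods, and \emph{sober} if each irreducible closed set is the closure of a unique point. A \emph{Dini space} is a non-empty, second countable, locally compact, sober space. The primitive ideal space of a non-zero separable C$^{\ast}$-algebra is a Dini space~\cite[\S\S3.3, 3.9]{dix}. We write $z'\le z$ when $z'\in\overline{\{z\}}$. Continuous maps preserve this order, and open sets are upward closed. For open sets, $U'\ll U$ means that $U'\subseteq K\subseteq U$ for some compact set $K$. Standard facts on nuclearity and exactness can be found in~\cite{bo}.

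\section{Resolutions of Dini spaces}\label{s:res}

Let $Z$ be a Dini space with base $W_1,W_2,\ldots$. We choose inductively finite sets $\cV_1=\emptyset,\cV_2,\cV_3,\ldots$ of \emph{vertices}. A vertex $v\in\cV_n$ has \emph{level} $n$, and consists of a point $z_v$ and open sets
\[
z_v\in V_v^0\ll V_v^1\ll\cdots\ll V_v^{n+1}=:V_v .
\]
Let $\cU_n$ be the finite family consisting of $W_1,\ldots,W_n$ and the sets $V_v^k$ for all vertices of level at most $n$. We require the following.
\begin{enumerate}
\item[(V1)] If $v\in\cV_{n+1}$ and $z_v\in U\in\cU_n$, then $V_v\subseteq U$.
\item[(V2)] If $U'\ll U$ belong to $\cU_n$, then each point of $U'$ lies in $V_v^0$ for some $v\in\cV_{n+1}$ with $z_v\in U$.
\end{enumerate}
By local compactness, every point is $z_v$ for some chain satisfying (V1). For each pair $U'\ll U$ in $\cU_n$, finitely many of the sets $V_v^0$ with $z_v\in U$ cover a compact set between $U'$ and $U$. Taking all these vertices gives $\cV_{n+1}$.

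A \emph{step} is a pair $(v,v')\in\cV_n\times\cV_{n+1}$. It \emph{has size} $k$ if $z_{v'}\in V_v^k$, and then $V_{v'}\subseteq V_v^k$ by (V1). A step of size $k$ also has every larger size. A \emph{thread} is a sequence $\mathbf v=(v_n)_{n\ge m}$, starting at any level $m$, in which $v_n\in\cV_n$ and each step $(v_n,v_{n+1})$ has size $n$.

\begin{lemma}\label{l:limit}
For each thread $\mathbf v$ there is a unique point $\lim\mathbf v\in Z$ at which the sets $V_{v_n}$ form a neighbourhood base.
\end{lemma}
\begin{proof}
We have $V_{v_{n+1}}\ll V_{v_n}$. Suppose that $V_{v_n}$ is covered by a family of open sets. Then $V_{v_{n+1}}$ is covered by finitely many basic sets, each contained in a member of the family. For large $l$ these basic sets belong to $\cU_{l-1}$. One of them contains $z_{v_l}$, and so contains $V_{v_l}$ by (V1). Hence the filter of open sets generated by the $V_{v_n}$ is completely prime. In a sober space such a filter consists of the open neighbourhoods of a unique point.
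\end{proof}

\begin{lemma}\label{l:connect}
Let $a\in\cV_n$ and $b\in\cV_l$ with $l>n$, and suppose that $z_b\in V_a^k$, where $0\le k\le n$. Then $a$ can be joined to $b$ by consecutive steps, the first of size $k+1$ and the others of size $1$.
\end{lemma}
\begin{proof}
This is clear if $l=n+1$. Otherwise (V2), applied to $V_a^k\ll V_a^{k+1}$, gives $a'\in\cV_{n+1}$ with $z_{a'}\in V_a^{k+1}$ and $z_b\in V_{a'}^0$. Now use induction, with $a'$ in place of $a$ and $k=0$.
\end{proof}

\begin{theorem}\label{t:res}
For every Dini space $Z$ there are a closed set $P\subseteq\R^2$, a continuous open surjection $\zeta:P\to Z$, and a countable set $\mathcal H\ni\id$ of continuous maps $h:P\to P$ with $\zeta\circ h=\zeta$, having the following property. If $O\subseteq P$ is open and $\zeta(w)\in\zeta(O)$, then $h(w)\in O$ for some $h\in\mathcal H$.
\end{theorem}
\begin{proof}
Let $C=\bigsqcup_m\prod_{n\ge m}\cV_n$. Let $P$ be the set of $(\mathbf v,t)\in C\times[0,1)$ such that each step $(v_n,v_{n+1})$ has size $\lfloor nt\rfloor+1$. For a given step the permitted values of $t$ form a closed subset of $[0,1)$, so $P$ is closed in $C\times[0,1)$. Both $C$ and $[0,1)$ are homeomorphic to closed subsets of $\R$, so we may regard $P$ as a closed subset of $\R^2$. Since $\lfloor nt\rfloor+1\le n$, we can define $\zeta(\mathbf v,t)=\lim\mathbf v$. This map is continuous by Lemma~\ref{l:limit}.

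Let $U$ be an open neighbourhood of $z\in Z$. Applying (V2) and (V1) to basic sets $W'\ll W\subseteq U$ with $z\in W'$, we find vertices $b$ of arbitrarily high level with $z\in V_b^0$ and $V_b\subseteq U$. So there are vertices $b_1,b_2,\ldots$ of increasing level such that $V_{b_{j+1}}\subseteq V_{b_j}^0$ and the $V_{b_j}$ form a neighbourhood base at $z$. Joining them by Lemma~\ref{l:connect} gives a point $(\mathbf v,0)\in P$ over $z$. Thus $\zeta$ is surjective.

Now let $O$ be an open neighbourhood of $(\mathbf v,t)$. Choose $n$ so large that $t'=t+1/n<1$, and that $O$ contains every $(\mathbf v',t')\in P$ for which $\mathbf v'$ agrees with $\mathbf v$ up to level $n$. Put $k=\lfloor nt\rfloor+1$ and $W=V_{v_n}^k$, an open neighbourhood of $\zeta(\mathbf v,t)$. We claim that for each $w\in\zeta^{-1}(W)$ there is a continuous $h:P\to P$ with $\zeta\circ h=\zeta$ and $h(w)\in O$.

Let $\mathbf u$ be the thread of $w$, and choose $l\ge n$ with $V_{u_l}\subseteq W$. Consider any thread $\mathbf u'$ with $u'_l=u_l$. For $j=l,l+2,l+4,\ldots$ the point $z_{u'_{j+2}}$ lies in $V^j_{u'_j}\ll V_{u'_j}$. By (V2) there is $b_j\in\cV_{j+1}$ with $z_{b_j}\in V_{u'_j}$ and $z_{u'_{j+2}}\in V^0_{b_j}$, and we choose it as a function of the pair $(u'_j,u'_{j+2})$. By (V1),
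\begin{equation}\label{e:interlace}
V_{u'_{j+2}}\subseteq V_{b_j}^0\subseteq V_{b_j}\subseteq V_{u'_j}.
\end{equation}
Thus $z_{b_l}\in V_{v_n}^k$ and $z_{b_{j+2}}\in V^0_{b_j}$. Form a thread $\mathbf v'$ by following $\mathbf v$ up to level $n$ and then joining $v_n,b_l,b_{l+2},\ldots$ by Lemma~\ref{l:connect}, using a fixed path for each pair of vertices. As $\lfloor nt'\rfloor+1=k+1$, the point $(\mathbf v',t')$ belongs to $P$, hence to $O$. By (\ref{e:interlace}), $\lim\mathbf v'=\lim\mathbf u'$. Each entry of $\mathbf v'$ depends on finitely many entries of $\mathbf u'$. So we may define $h(\mathbf u',\cdot)=(\mathbf v',t')$ on the clopen subset of $P$ where $u'_l=u_l$, and $h=\id$ elsewhere. This proves the claim.

Since $\zeta$ is surjective, the claim gives $W\subseteq\zeta(O)$, so $\zeta$ is open. It also shows that the open sets $h^{-1}(O)$ cover $\zeta^{-1}(\zeta(O))$. We obtain $\mathcal H$ by taking a countable subcover for each $O$ in a countable base of $P$.
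\end{proof}

Let $S$ be a second countable, locally compact Hausdorff space, and let $\xi:S\to X$ be continuous. A \emph{kernel over $X$} is a weak$^\ast$ continuous map $s\mapsto\mu_s$ from $S$ to the positive measures on $S$ of mass at most $1$, such that $\mu_s$ is carried by the closed set ${\downarrow}s=\{s':\xi(s')\le\xi(s)\}$. The next lemma is a use of Michael's theorem of the kind made in~\cite{hk,kr}.

\begin{lemma}\label{l:kernel}
Suppose that $\xi$ is open.
\begin{enumerate}
\item[(i)] There is a kernel over $X$ with $\mathrm{supp}\,\mu_s={\downarrow}s$ for all $s$.
\item[(ii)] If $Q\subseteq S$ is closed and $g:Q\to Q$ is continuous with $\xi\circ g=\xi|_Q$, then there is a kernel over $X$ with $\mu_s=\delta_{g(s)}$ for $s\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The positive measures of mass at most $1$ form a compact convex set, which embeds affinely in $\ell^2$. Those carried by ${\downarrow}s$ form a closed convex subset, generated by $0$ and point masses. If an open set $O$ meets ${\downarrow}s$, then $\xi(O)$ is a neighbourhood of $\xi(s)$, so $O$ meets ${\downarrow}s'$ for all $s'$ near $s$. Hence this subset depends lower semicontinuously on $s$.

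By~\cite[Theorem 3.2$''$, Proposition 1.4 and Lemma 5.2]{michael}, a lower semicontinuous map from a metrisable space to the non-empty closed convex subsets of a separable Banach space has two properties. Every continuous selection defined on a closed set extends to the whole space, and there is a sequence of continuous selections $\mu^j$ that is dense at every point. The first gives (ii), and $\sum_j2^{-j}\mu^j$ gives (i).
\end{proof}

\section{Ideals invariant under completely positive maps}\label{s:pimsner}

\begin{proposition}\label{p:pimsner}
Let $A_0$ be a separable C$^{\ast}$-algebra with a countable family of completely positive maps $\varphi:A_0\to A_0$. There is a separable C$^{\ast}$-algebra $A\supseteq A_0$ with the following property. For every C$^{\ast}$-algebra $C$, intersection with $A_0\ot C$ is a bijection from the ideals of $A\ot C$ onto the ideals of $A_0\ot C$ that are invariant under all the maps $\varphi\otimes\id$. Its inverse sends $J$ to the ideal generated by $J$.
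\end{proposition}
\begin{proof}
Let $E$ be the direct sum of infinitely many copies of the identity correspondence $A_0$ and of the correspondences $A_0\otimes_\varphi A_0$. Let $A=\mathcal T(E)$ be the algebra generated by $A_0$ and the creation operators $T_f$ on the Fock module of $E$. It is universal for Toeplitz representations of $E$~\cite{pimsner,fr}. Taking exterior tensor products gives $A\ot C=\mathcal T(E\otimes C)$, and $E\otimes C$ is built in the same way from the maps $\varphi\otimes\id$. So it suffices to treat $C=\mathbb C$, without using separability.

An ideal $J$ of $A_0$ is invariant if and only if $\langle E,JE\rangle\subseteq J$. In that case $E/EJ$ is a correspondence over $A_0/J$, and there is a natural map $q:\mathcal T(E)\to\mathcal T(E/EJ)$. Its kernel consists of the operators whose matrix coefficients all lie in $J$, and it meets $A_0$ in $J$. The quotient of $\mathcal T(E)$ by the ideal generated by $J$ is generated by a Toeplitz representation of $E/EJ$. By universality, this ideal equals $\ker q$.

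Let $K$ be an ideal of $A$, and put $J=K\cap A_0$. Then $J$ is invariant, since $T_f^*aT_{f'}=\langle f,af'\rangle$. Let $\epsilon:A\to A_0$ be compression to the vacuum summand. For $a\in A_0$ write $a^{(k)}\in E$ for the element $a$ of the $k$th copy of $A_0$. Then
\[
T_{a^{(k)}}^*\,c\,T_{a^{(k)}}\longrightarrow a^*\epsilon(c)a\qquad(c\in A),
\]
as one checks on $A_0$ and on the words $T_{f_1}\cdots T_{f_m}T_{f'_n}^*\cdots T_{f'_1}^*$. Hence $\epsilon(K)\subseteq J$. The matrix coefficients of $c\in K$ are obtained by multiplying $c$ by creation and annihilation operators and applying $\epsilon$, so they lie in $J$. Therefore $K=\ker q$.
\end{proof}

Suppose that $B_0$ has a countable family of completely positive maps $\psi$, and that $B\supseteq B_0$ is obtained in the same way. Call an ideal of $A_0\ot B_0$ \emph{invariant} if it is invariant under all the maps $\varphi\otimes\id$ and $\id\otimes\psi$.

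\begin{corollary}\label{c:pimsner}
The map sending $J$ to the ideal that it generates is an order isomorphism from the invariant ideals of $A_0\ot B_0$ onto the ideals of $A\ot B$.
\end{corollary}
\begin{proof}
Let $J$ be invariant under the maps $\id\otimes\psi$, and let $J'$ be the ideal it generates in $A_0\ot B$. Then $J'\cap(A_0\ot B_0)=J$, and $J'$ is the closed $B$-bimodule generated by $J$. Since $\varphi\otimes\id$ is a $B$-bimodule map, it preserves $J'$ if and only if it preserves $J$. Now apply Proposition~\ref{p:pimsner} twice.
\end{proof}

\section{Left and right multiplication by Gaussian matrices}\label{s:gue}

Let $\mathcal I$ be a countably infinite set, and let $F$ be the full Fock space over $\ell^2(\mathcal I)$. Denote the vacuum vector by $\Omega$ and the projection onto $\mathbb C\Omega$ by $e$. The left and right creation operators $L_\kappa$ and $R_\kappa$ satisfy
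\begin{equation}\label{e:rel}
\begin{gathered}
L_\kappa^*L_\lambda=R_\kappa^*R_\lambda=\delta_{\kappa\lambda}1,\qquad [L_\kappa,R_\lambda]=0,\qquad [L_\kappa^*,R_\lambda]=\delta_{\kappa\lambda}e,\\
L_\kappa e=R_\kappa e,\qquad L_\kappa^*e=R_\kappa^*e=0 .
\end{gathered}
\end{equation}
Put $a_\kappa=L_\kappa+L_\kappa^*$ and $b_\kappa=R_\kappa+R_\kappa^*$. Let $\cC$ be the unital C$^{\ast}$-algebra generated by the free semicircular family $(a_\kappa)$. The vacuum state $\tau$ is a trace on $\cC$, we have $F=L^2(\cC,\tau)$, and $b_\kappa$ is right multiplication by $a_\kappa$~\cite{vdn}. The algebra $\cC$ is exact, being contained in $C^*(L_\kappa:\kappa\in\mathcal I)=\mathcal O_\infty$. It is simple with unique trace, being a reduced free product of two tracial algebras that contain Haar unitaries~\cite{avitzour}. In particular $\cC\ot\cC^{\op}$ is simple.

Let $\Pi$ be the representation of $\cC\odot\cC^{\op}$ on $F$ by left and right multiplication. The first part of the next lemma is the semicircular form of a theorem of Akemann and Ostrand~\cite{ao}.

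\begin{lemma}\label{l:fock}
Let $c\in M_k\otimes(\cC\odot\cC^{\op})$.
\begin{enumerate}
\item[(i)] The essential norm of $(\id\otimes\Pi)(c)$ is $\|c\|_\alpha$.
\item[(ii)] If $c$ is a polynomial whose left and right variables have no index in common, then $\|(\id\otimes\Pi)(c)\|=\|c\|_\alpha$.
\item[(iii)] Let $(\kappa_j)$ and $(\lambda_j)$ each be sequences of distinct indices. Then $\frac1m\sum_{j\le m}a_{\kappa_j}b_{\lambda_j}$ converges in norm to $e$ if $\kappa_j=\lambda_j$ for all $j$, and to $0$ if $\kappa_j\ne\lambda_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The C$^{\ast}$-algebras generated by the $L_\kappa$ and by the $R_\kappa$ are nuclear, and they commute modulo the compact operators. So $\Pi$ induces a unital homomorphism from $\cC\ot\cC^{\op}$ to the Calkin algebra, which is injective by simplicity. This gives (i). In (ii) the relevant nuclear algebras commute exactly. For (iii), use
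\[
a_\kappa b_\lambda=\delta_{\kappa\lambda}e+L_\kappa R_\lambda+L_\kappa^*R_\lambda^*+L_\kappa R_\lambda^*+R_\lambda L_\kappa^* .
\]
When summed over $j\le m$, the last four terms have norms at most $\sqrt m$, $\sqrt m$, $1$ and $1$.
\end{proof}

A \emph{GUE matrix} of size $N$ is a self-adjoint random matrix with density proportional to $\exp(-\frac N2\mathrm{Tr}\,G^2)$. Haagerup and Thorbj\o rnsen~\cite{ht} found the limiting norms of polynomials in independent GUE matrices. Tensor products of independent families of random matrices are treated in~\cite{bc,borcol}. We also need the case in which the same matrices act on both sides; a random Akemann--Ostrand property of this kind is conjectured in~\cite{hjk}. We therefore give a proof of the estimate that we use. Passing to an ultraproduct in which Cuntz--Toeplitz relations hold exactly is a device also employed in~\cite{mt,shl}.

\begin{theorem}\label{t:gue}
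Let $q_1,\ldots,q_J$ be polynomials in $2m$ non-commuting variables, and let $K,\varepsilon>0$. There is $N_0$ with the following property. Let $N\ge N_0$ and $N'\le N$, and let $y_1,\ldots,y_J\in M_{N'}$ have norm at most $K$. Let $G=(G_1,\ldots,G_m)$ be independent GUE matrices of size $N$. Then, with probability at least $1-\exp(-N^{1/3})$,
\[
\Big\|\sum_jq_j(G\otimes1,1\otimes G^T)\otimes y_j\Big\|\le\Big\|\sum_jq_j(a,b)\otimes y_j\Big\|+\varepsilon .
\]
Here $a=(a_1,\ldots,a_m)$ and $b=(b_1,\ldots,b_m)$, for $m$ distinct indices labelled $1,\ldots,m$.
\end{theorem}
\begin{proof}
Write $c$ for the random matrix on the left, and $M$ for the norm on the right. Let $\beta_{\kappa,kl}$, for $\kappa\le m$ and $k,l\le N$, be the annihilation operators on the symmetric Fock space $F_s$ over $\mathbb C^{mN^2}$. The operators $N^{-1/2}(\beta_{\kappa,kl}^*+\beta_{\kappa,lk})$ commute, and their joint vacuum moments are those of the entries $(G_\kappa)_{kl}$. On the finite-particle vectors of $\mathbb C^N\otimes\mathbb C^N\otimes F_s$ define
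\[
\bL_\kappa=\frac1{\sqrt N}\sum_{k,l}e_{kl}\otimes1\otimes\beta^*_{\kappa,kl},\quad
\bR_\kappa=\frac1{\sqrt N}\sum_{k,l}1\otimes e_{lk}\otimes\beta^*_{\kappa,kl},\quad
\bE=\frac1N\sum_{k,l}e_{kl}\otimes e_{kl}\otimes1,
\]
where the $e_{kl}$ are matrix units. Then $\bE$ is a projection. The operators $\bL_\kappa+\bL_\kappa^*$ and $\bR_\kappa+\bR_\kappa^*$ represent $G_\kappa\otimes1$ and $1\otimes G_\kappa^T$. Let $\hat c$ be the operator that represents $c$.

The canonical commutation relations give
\begin{gather*}
[\bL_\kappa,\bR_\lambda]=0,\qquad[\bL_\kappa^*,\bR_\lambda]=\delta_{\kappa\lambda}\bE,\qquad\bL_\kappa\bE=\bR_\kappa\bE,\\
\bL_\kappa^*\bL_\lambda-\delta_{\kappa\lambda}1=\frac1N\sum_{k,l,l'}e_{ll'}\otimes1\otimes\beta^*_{\lambda,kl'}\beta_{\kappa,kl},\qquad
\bE\bL_\kappa\bL_\kappa^*\bE=\frac1{N^2}\bE\sum_{k,l}\beta^*_{\kappa,kl}\beta_{\kappa,kl},
\end{gather*}
and similar formulas for $\bR$. On $n$-particle vectors, the first sum in the second line is the restriction of a sum of $n$ partial isometries, one for each particle. So the two operators in the second line have norms at most $n/N$ and $n/N^2$ on such vectors.

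Let $d\ge1$ bound the degrees of the $q_j$. We claim that, for large $N$ and uniformly in the $y_j$, the operators $\hat c$ and $\hat c^*$ have norm at most $M+\varepsilon/2$ on vectors with at most $2d\sqrt N$ particles. It suffices to treat $\hat c$. Suppose that the claim fails along a sequence $N_n\to\infty$, with coefficients $y_j^{(n)}\in M_{N'_n}$. Passing to a subsequence, we may assume that the corresponding values of $M$ differ by at most $\varepsilon/4$.

Consider the bounded sequences of vectors in which the $n$th vector has $O(\sqrt{N_n})$ particles. Complete them to a Hilbert space $H$, using the limit of the inner products along a free ultrafilter. By the estimates above, $\bL_\kappa$, $\bR_\kappa$ and $\bE$ induce bounded operators on $H$ that satisfy (\ref{e:rel}). They commute with the action of $\mathcal M=\prod_nM_{N'_n}$.

Let $H_0$ be the closed span of the spaces $\bL_{\kappa_1}\cdots\bL_{\kappa_l}\bE H$, for $l\ge0$. By (\ref{e:rel}) it reduces all these operators. It is the tensor product of the full Fock space over $\mathbb C^m$ with $\bE H$. On it, $\bL_\kappa$ and $\bR_\kappa$ act as $L_\kappa\otimes1$ and $R_\kappa\otimes1$, while $\mathcal M$ acts on the second factor. On $H_0^\perp$ we have $\bE=0$. There the $\bL_\kappa$ and the $\bR_\kappa$ give two commuting representations of the Cuntz--Toeplitz algebra, which is nuclear. So on $H_0^\perp$ the norm of $\hat c$ is bounded by the norm in $\cC\ot\cC^{\op}\ot\mathcal M$. In view of Lemma~\ref{l:fock}(i), on both summands $\hat c$ has norm at most
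\[
\Big\|\sum_jq_j(a,b)\otimes(y_j^{(n)})_n\Big\|_{B(F)\ot\mathcal M}=\sup_n\Big\|\sum_jq_j(a,b)\otimes y_j^{(n)}\Big\|.
\]
This contradicts the choice of the sequence, and proves the claim.

Put $k=\lfloor\sqrt N\rfloor$. The expectation of $\mathrm{Tr}(c^*c)^k$ is a sum of at most $N^3$ diagonal coefficients of $(\hat c^*\hat c)^k$ at unit vectors with no particles. By the claim it is at most $N^3(M+\varepsilon/2)^{2k}$. Hence
\[
\mathbb P(\|c\|>M+\varepsilon)\le N^3\Big(\frac{M+\varepsilon/2}{M+\varepsilon}\Big)^{2k}.
\]
As $M$ is bounded in terms of $K$ and the $q_j$, this is at most $\exp(-N^{1/3})$ for large $N$.
\end{proof}

\section{Two continuous bundles}\label{s:bundles}

In this section and the next we fix Dini spaces $X$, $Y$, $Z$, and continuous maps $i:X\times Y\to Z$ and $r=(r_X,r_Y):Z\to X\times Y$, such that
\begin{equation}\label{e:hyp}
r\circ i=\id,\qquad i\text{ has dense range},\qquad i(r(z))\le z\ \text{ for all }z\in Z .
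\end{equation}
Let $\zeta:P\to Z$ and $\mathcal H$ be as in Theorem~\ref{t:res}. The same theorem gives continuous open surjections $\xi_0:P_X\to X$ and $\eta_0:P_Y\to Y$, with $P_X$ and $P_Y$ closed in $\R^2$. Write $\iota(u,u')=i(\xi_0(u),\eta_0(u'))$.

A \emph{letter} is a triple $g=(h,v,v')\in\mathcal H\times\mathbb Q^2\times\mathbb Q^2$. Enumerate the letters as $g_1,g_2,\ldots$ in such a way that the two vectors of $g_n$ have length at most $n$. Let $Q$ and $Q'$ be copies of $P\times\R^2$. The letter $g$ acts on $P$, $Q$ and $Q'$ respectively by
\[
gw=h(w),\qquad g(w,\theta)=(h(w),2(\theta-v)),\qquad g(w,\theta')=(h(w),2(\theta'-v')).
\]
Words in the letters act by composition.

We shall construct a forest in which every node $\nu$ has a \emph{depth} $n(\nu)\ge1$, a point $w_\nu\in P$, and two \emph{centres} $m_\nu,m'_\nu\in\R^2$. Roots may have any depth. A node $\nu$ of depth $n$ has exactly one child $g\nu$ for each $g\in\{g_1,\ldots,g_n\}$. This child has depth $n+1$ and centres
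\[
m_{g\nu}=m_\nu+2^{-n}v,\qquad m'_{g\nu}=m'_\nu+2^{-n}v' .
\]
Let $\DD_\nu$ and $\DD'_\nu$ be the closed discs of radius $(2n+2)2^{-n}$ about the centres of $\nu$. Then $\DD_{g\nu}\subseteq\DD_\nu$ and $\DD'_{g\nu}\subseteq\DD'_\nu$.

\begin{lemma}\label{l:forest}
There is such a forest with the following properties.
\begin{enumerate}
\item[(i)] There are at most $2^{n^2+1}$ nodes of depth $n$.
\item[(ii)] Suppose that $n(\nu_j)\to\infty$ and $w_{\nu_j}\to w$. Then $w_{g\nu_j}\to gw$ for every letter $g$. If $u_j\in P_X\cap\DD_{\nu_j}$, then $\xi_0(u_j)\to r_X\zeta(w)$. If $u'_j\in P_Y\cap\DD'_{\nu_j}$, then $\eta_0(u'_j)\to r_Y\zeta(w)$. If both sequences are given, then $\iota(u_j,u'_j)\to\zeta(w)$.
\item[(iii)] If $O\subseteq P$ is open and $\iota(u,u')\in\zeta(O)$, then there are nodes $\nu$ of arbitrarily large depth with $w_\nu\in O$, $|u-m_\nu|\le2^{-n(\nu)}$ and $|u'-m'_\nu|\le2^{-n(\nu)}$.
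\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in Z$ and $k\ge1$, choose an open neighbourhood $N_k(z)$ of $z$ such that:
\begin{enumerate}
\item[(a)] $N_k(z)$ lies in each of the basic sets $W_1,\ldots,W_k$ that contains $z$;
\item[(b)] if $\zeta(w)=z$, $|w|\le k$ and $z'\in N_k(z)$, then some $w'\in\zeta^{-1}(z')$ has $|w'-w|<1/k$.
\end{enumerate}
To arrange (b), cover the bounded set $\{w\in\zeta^{-1}(z):|w|\le k\}$ by finitely many open balls of $P$ of radius $1/(2k)$, centred in that set, and intersect their images under $\zeta$.

Call a pair of discs $(\DD,\DD')$ \emph{$(k,z)$-small} if there are non-empty open sets $O_X\subseteq P_X$ and $O_Y\subseteq P_Y$, containing $P_X\cap\DD$ and $P_Y\cap\DD'$ respectively, with $\iota(O_X\times O_Y)\subseteq N_k(z)$. We give each node a \emph{rank} $k(\nu)$ such that $(\DD_\nu,\DD'_\nu)$ is $(k(\nu),\zeta(w_\nu))$-small.

\emph{Roots.} Consider the pairs $(O,K)$ in which $O$ belongs to a countable base of $P$, the set $K$ is the non-empty intersection of $P_X\times P_Y$ with a compact rational box, and $\iota(K)\subseteq\zeta(O)$. List these pairs so that each occurs infinitely often, and let $(O,K)$ be the $j$th. By the Lebesgue number lemma the following holds for all large $n$: the pair of discs of radius $(2n+2)2^{-n}$ about the two components of any point of $K$ is $(j,z)$-small for some $z\in\iota(K)$. Also, for large $n$ the set $K$ has a $2^{-n}$-net with at most $2^{n^2}$ points. Fix such an $n$, larger than the depths of all earlier roots. For each point of the net, introduce a root of depth $n$ and rank $j$ with that pair of centres, and choose $w_\nu\in O$ over the corresponding $z$. This gives (iii), and (i) follows by induction on the depth.

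\emph{Children.} Put $k=k(\nu)$ and $z=\zeta(w_\nu)$. Suppose first that $(\DD_{g\nu},\DD'_{g\nu})$ is $(k+1,z')$-small for some $z'\in N_k(z)$. Then give $g\nu$ rank $k+1$ and choose $w_{g\nu}\in\zeta^{-1}(z')$. If $|gw_\nu|\le k$, use (b) to make $|w_{g\nu}-gw_\nu|<1/k$. If there is no such $z'$, give $g\nu$ rank $k$ and put $w_{g\nu}=gw_\nu$.

We claim that $k(\nu)\to\infty$ as $n(\nu)\to\infty$. There are finitely many roots of each rank. So if the claim fails, K\"onig's lemma gives an infinite branch on which the rank is constant, say $k$. Then $z=\zeta(w_\nu)$ is also constant on the branch, and the discs shrink to points $m$ and $m'$. Let $O_X,O_Y$ witness smallness at the first node of the branch. Put $u=m$ if $m\in P_X$, and otherwise let $u$ be any point of $O_X$. In either case $u\in O_X$, and since $P_X$ is closed, every neighbourhood of $u$ contains $P_X\cap\DD_\nu$ far along the branch. Choose $u'\in O_Y$ in the same way. Then $z'=\iota(u,u')$ lies in $N_k(z)$, and by continuity of $\iota$ the discs are eventually $(k+1,z')$-small. So the rank increases, a contradiction.

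The first assertion of (ii) now follows from the choice of $w_{g\nu}$. Next, every neighbourhood of $\zeta(w)$ contains $N_{k(\nu_j)}(\zeta(w_{\nu_j}))$ for large $j$, by (a). So $\iota(u_j,u_j')\to\zeta(w)$ whenever $u_j$ and $u'_j$ lie in the sets witnessing smallness at $\nu_j$. These sets are non-empty, so applying $r$ gives the two remaining assertions.
\end{proof}

We next define a space $S$ over $X$. It is the disjoint union of $Q$ and countably many \emph{pieces}. Each piece is a copy of an open subset of $P_X$, equipped with a proper continuous map $\pos$ into $Q$. The pieces are of two kinds.

For each node $\nu$ there is a \emph{node piece} $\{\nu\}\times P_X$, with
\[
\pos(\nu,u)=\big(w_\nu,\,2^{n(\nu)}(u-m_\nu)\big).
\]

The \emph{auxiliary pieces} are chosen in stages $j=1,2,\ldots$. For each $q=(w,\theta)\in Q$ with $|q|\le j$, take $u_q\in P_X$ over $r_X\zeta(w)$. Take an open set $O_q\ni u_q$ whose image under $\xi_0$ lies in each of the first $j$ basic sets of $X$ that contains $r_X\zeta(w)$. Take a proper continuous function $f_q:O_q\to[0,\infty)$ that vanishes on an open neighbourhood $O^0_q$ of $u_q$. The open sets
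\[
\{(w',\theta')\in Q:\ |(w',\theta')-q|<1/j,\ \ r_X\zeta(w')\in\xi_0(O_q^0)\}
\]
cover the compact set $\{q\in Q:|q|\le j\}$. For each $q$ in a finite subcover we introduce the piece $O_q$, with $\pos(u)=(w,\theta+(f_q(u),0))$.

Each piece is open in $S$ and retains its topology. A basic neighbourhood of $q\in Q$ consists of an open neighbourhood $U$ of $q$ in $Q$, together with the points $s$ outside some finite union of pieces for which $\pos(s)\in U$. As $\pos$ is proper on each piece, $S$ is a second countable, locally compact Hausdorff space. Let $S_\infty$ be the closed subset consisting of $Q$ and the auxiliary pieces. Define $\xi:S\to X$ by $\xi=\xi_0$ on every piece, and $\xi(w,\theta)=r_X\zeta(w)$ on $Q$.

\begin{lemma}\label{l:base}
The map $\xi$ and its restriction to $S_\infty$ are continuous open surjections. If $(\nu_j,u_j)\to q\in Q$, then $u_j\in\DD_{\nu_j}$ for large $j$, and $(g\nu_j,u_j)\to gq$ for every letter $g$.
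\end{lemma}
\begin{proof}
If $(\nu_j,u_j)\to q$, then $n(\nu_j)\to\infty$ and $2^{n(\nu_j)}(u_j-m_{\nu_j})$ is bounded. So $u_j\in\DD_{\nu_j}$ eventually. Lemma~\ref{l:forest}(ii) and the formula for $m_{g\nu}$ give $(g\nu_j,u_j)\to gq$ and $\xi(\nu_j,u_j)\to\xi(q)$. Continuity along the auxiliary pieces follows from the choice of the sets $O_q$.

The map $\xi$ is open on each piece. By the choice of the finite subcovers, each $q\in Q$ is a limit of points of auxiliary pieces at which $\xi$ takes the value $\xi(q)$. So the image of any neighbourhood of $q$ in $S_\infty$ is a neighbourhood of $\xi(q)$. Finally, $\xi(Q)=X$.
\end{proof}

In the same way, using the same forest together with $Q'$, $P_Y$ and the centres $m'_\nu$, we obtain spaces $T\supseteq T_\infty\supseteq Q'$ and a map $\eta:T\to Y$.

We turn to the fibres. Take the index set $\mathcal I$ of \S\ref{s:gue} to be the set of finite words, including the empty one, in the pairs $(g,l)$ with $g$ a letter and $l\in\{0,1,2,3\}$. Each index has an \emph{underlying word} of letters. Let $\sigma_0=1$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For fixed $g$, the operators $\frac12\sum_l\sigma_l\otimes L_{\kappa(g,l)}$ are isometries with orthogonal ranges. So there is a unital homomorphism
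\[
\gamma_g:\cC\to M_2\otimes\cC,\qquad\gamma_g(a_\kappa)=\tfrac12\sum_l\sigma_l\otimes a_{\kappa(g,l)} .
\]
It is injective and trace preserving. For words $\rho$ define $\gamma_\emptyset=\id$ and $\gamma_{g\rho}=(\id\otimes\gamma_\rho)\circ\gamma_g$. Then
\begin{equation}\label{e:gamma}
\gamma_\rho(a_\kappa)=2^{-|\rho|}\sum_\lambda\sigma_\lambda\otimes a_{\kappa\lambda},
\end{equation}
where $\lambda$ runs over the indices with underlying word $\rho$. The tensor products $\sigma_\lambda$ of Pauli matrices form a basis of $M_{2^{|\rho|}}$.

For words $\rho,\rho'$, let $\Pi_{\rho,\rho'}$ be the representation of $\cC\odot\cC^{\op}$ on the $2^{|\rho|}\times2^{|\rho'|}$ matrices over $F$ in which $a\otimes b^{\op}$ acts by $f\mapsto\gamma_\rho(a)f\gamma_{\rho'}(b)$. Call $(\rho,\rho')$ \emph{reduced} if at least one of the two words is empty. Let $\cP\subseteq\cC$ be the unital $\ast$-algebra of polynomials in the $a_\kappa$, which satisfy no algebraic relations. For $c\in\cP\odot\cP^{\op}$, let $\mathcal R(c)$ be the finite set consisting of $(\emptyset,\emptyset)$ and the pairs $(\rho,\emptyset)$ and $(\emptyset,\rho)$ for which $\rho$ is a terminal segment of the underlying word of an index occurring in $c$.

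\begin{lemma}\label{l:reps}
For every word $\rho$, the representation $\Pi_{\rho,\rho}$ contains $\Pi$. If $(\rho,\rho')$ is reduced, then:
\begin{enumerate}
\item[(i)] the essential norm of $\Pi_{\rho,\rho'}(c)$ is $\|c\|_\alpha$;
\item[(ii)] $\|\Pi_{\rho,\rho'}(c)\|=\|c\|_\alpha$ if $c\in\cP\odot\cP^{\op}$ and $(\rho,\rho')\notin\mathcal R(c)$;
\item[(iii)] the C$^{\ast}$-algebra generated by $\Pi_{\rho,\rho'}$ contains all the compact operators.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\gamma_\rho$ preserves the trace, the identity matrix generates a copy of $\Pi$ in $\Pi_{\rho,\rho}$. For the rest we may assume by symmetry that $\rho'=\emptyset$. Parts (i) and (ii) follow from Lemma~\ref{l:fock} applied to $(\gamma_\rho\otimes\id)(c)$, using (\ref{e:gamma}). By Lemma~\ref{l:fock}(iii), for distinct indices $\kappa_j$ we have
\[
\frac1m\sum_{j\le m}\gamma_\rho(a_{\kappa_j})(1\otimes b_{\kappa_j\lambda})\longrightarrow2^{-|\rho|}\sigma_\lambda\otimes e .
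\]
So the generated algebra contains $M_{2^{|\rho|}}\otimes e$. As $\Omega$ is cyclic for the $b_\kappa$, part (iii) follows.
\end{proof}

Put $A_\nu=M_2^{\otimes n(\nu)}$, so that $A_{g\nu}=M_2\otimes A_\nu$. Choose independent GUE matrices $G_\nu\in A_\nu$. Define self-adjoint matrices $a_\kappa(\nu)\in A_\nu$, by induction on the length of $\kappa$, through
\[
a_\emptyset(\nu)=G_\nu,\qquad a_\kappa(g\nu)=\tfrac12\sum_l\sigma_l\otimes a_{\kappa(g,l)}(\nu).
\]
If $\nu$ has no child $g\nu$, put $a_{\kappa(g,l)}(\nu)=0$. The matrix $a_\kappa(\nu)$ depends only on $G_{\rho\nu}$, where $\rho$ is the underlying word of $\kappa$. The four components of a GUE matrix in this decomposition are independent GUE matrices of half the size. Hence, for any finite set of indices and all sufficiently deep $\nu$, the $a_\kappa(\nu)$ are independent GUE matrices.

A \emph{site} is a node or the symbol $\infty$. We put $n(\infty)=\infty$, $A_\infty=\cC$ and $a_\kappa(\infty)=a_\kappa$. We can evaluate $p\in\cP$ at any site, and $p(g\nu)=(\gamma_gp)(\nu)$. Likewise $c\in\cP\odot\cP^{\op}$ has a value $c(\nu,\nu')\in A_\nu\ot A_{\nu'}^{\op}$ at any pair of sites. Say that $(\nu,\nu')$ \emph{has type} $(\rho,\rho')$, where this pair is reduced, if $(\nu,\nu')=(\rho\mu,\rho'\mu)$ for some node $\mu$. A pair of sites has at most one type.

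\begin{proposition}\label{p:norms}
Almost surely the following hold.
\begin{enumerate}
\item[(i)] For $p\in\cP$, we have $\|p(\nu)\|\to\|p\|$ and $\mathrm{tr}\,p(\nu)\to\tau(p)$ as $n(\nu)\to\infty$.
\item[(ii)] For $c\in\cP\odot\cP^{\op}$ and $\varepsilon>0$, all sufficiently deep sites $\nu,\nu'$ satisfy
\[
\|c(\nu,\nu')\|\le\begin{cases}\|\Pi_{\rho,\rho'}(c)\|+\varepsilon&\text{if $(\nu,\nu')$ has type }(\rho,\rho')\in\mathcal R(c),\\ \|c\|_\alpha+\varepsilon&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to consider the countably many polynomials with coefficients in $\mathbb Q+\sqrt{-1}\,\mathbb Q$, and rational $\varepsilon$. Identify $M_N^{\op}$ with $M_N$ by transposition.

We have $c(\rho\mu,\rho'\mu)=((\gamma_\rho\otimes\gamma_{\rho'})c)(\mu,\mu)$. This is a polynomial, with matrix coefficients of fixed size, in the $a_\kappa(\mu)\otimes1$ and $1\otimes a_\kappa(\mu)^T$. The first estimate in (ii) therefore follows from Theorem~\ref{t:gue}, Lemma~\ref{l:forest}(i) and the Borel--Cantelli lemma.

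In particular $\limsup\|p(\nu)\|\le\|p\|$. So $p\mapsto(p(\nu))_\nu$ induces a unital homomorphism from $\cC$ to $\prod A_\nu/\bigoplus A_\nu$. Since $\cC$ is simple and has a unique trace, (i) follows by passing to ultrafilters. We obtain an extension of $\cC$ by $\bigoplus A_\nu$, which remains exact after tensoring with the exact algebra $\cC^{\op}$. Hence
\begin{equation}\label{e:exact}
\limsup_{n(\nu)\to\infty}\|c(\nu,\infty)\|\le\|c\|_\alpha,\quad\text{and similarly}\quad\limsup_{n(\nu')\to\infty}\|c(\infty,\nu')\|\le\|c\|_\alpha .
\end{equation}

Finally, let $\nu,\nu'$ be nodes that have no type in $\mathcal R(c)$, say with $n(\nu)\ge n(\nu')$. Write $c=\sum_jp_j\otimes(p'_j)^{\op}$. In a forest, $\rho_1\nu=\rho_2\nu'$ forces one of $\rho_1,\rho_2$ to be an initial segment of the other, and the remaining terminal segment determines the type of $(\nu,\nu')$. So the matrices occurring in the $p_j(\nu)$ are independent of those occurring in the $p'_j(\nu')$. Condition on the latter and apply Theorem~\ref{t:gue} with $y_j=p'_j(\nu')^T$. For large $n(\nu)$, the event
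\[
\|p'_j(\nu')\|\le\|p'_j\|+1\ \text{ for all } j,\qquad\|c(\nu,\nu')\|>\|c(\infty,\nu')\|+\varepsilon/2
\]
has probability at most $\exp(-2^{n(\nu)/3})$. By Lemma~\ref{l:forest}(i) these probabilities are summable over all such pairs. The Borel--Cantelli lemma, part (i) and (\ref{e:exact}) complete the proof.
\end{proof}

Fix matrices for which Proposition~\ref{p:norms} holds. The \emph{site of} $s\in S$ is $\nu$ if $s=(\nu,u)$, and $\infty$ if $s\in S_\infty$. Let $A_s$ be the algebra of that site, and $\tau_s$ its tracial state. Each $p\in\cP$ defines a bounded section of $(A_s)_{s\in S}$. Define $A_0$ to be the closed linear span, in the supremum norm, of
\[
\{\chi p:\chi\in C_0(S),\ p\in\cP\}\qquad\text{and}\qquad C_0(\{\nu\}\times P_X,A_\nu)\ \text{ for all nodes }\nu .
\]
By Proposition~\ref{p:norms}(i), for $a\in A_0$ the functions $\|a(s)\|$ and $\tau_s(a(s))$ belong to $C_0(S)$. Thus $A_0$ is the section algebra of a separable continuous bundle with simple unital fibres $A_s$, and $\Prim(A_0)=S$. Define $B_0$ to be the opposite of the algebra constructed in the same way over $T$. Its fibres $B_t$ are the algebras $A_\nu^{\op}$ and $\cC^{\op}$.

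It remains to choose the completely positive maps. By Lemmas~\ref{l:kernel} and~\ref{l:base}, there is a kernel $\mu$ on $S$ with $\mathrm{supp}\,\mu_s={\downarrow}s$. For each letter $g$ there is also a kernel $\mu^g$ on $S_\infty$ with $\mu^g_s=\delta_{gs}$ for $s\in Q$. Fix a strictly positive $f\in C_0(S)$. For $a\in A_0$ define
\begin{align}
\Theta_0(a)(s)&=f(s)\int\tau_{s'}(a(s'))\,d\mu_s(s')\cdot1,\label{e:theta0}\\
\Theta_g(a)(s)&=\begin{cases}f(s)\,a(g\nu,u)&\text{if }s=(\nu,u),\\ f(s)\int\gamma_g(a(s'))\,d\mu_s^g(s')&\text{if }s\in S_\infty,\end{cases}\label{e:thetag}
\end{align}
where $a(g\nu,u)$ means $0$ if there is no child $g\nu$. Clearly $\Theta_0:A_0\to A_0$ is completely positive.

The map $\Theta_g$ is completely positive with values in $M_2(A_0)$. Indeed, $\Theta_g(\chi p)=f\chi^g\gamma_g(p)$, where $\chi^g(\nu,u)=\chi(g\nu,u)$ and $\chi^g(s)=\int\chi\,d\mu^g_s$ on $S_\infty$. The function $\chi^g$ is continuous by Lemma~\ref{l:base}. Also, $\Theta_g$ takes a section supported on one node piece to another such section.

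We equip $A_0$ with the countable family consisting of $\Theta_0$ and the two diagonal entries of each $\Theta_g$. We equip $B_0$ with the corresponding family. By positivity, an invariant ideal $J$ of $A_0\ot B_0$ satisfies $(\Theta_g\otimes\id)(J)\subseteq M_2(J)$, and similarly on the other side.

\section{The ideals of $A_0\ot B_0$}\label{s:ideals}

Put $D=A_0\ot B_0$. Each $c\in D$ has values $c(s,t)\in A_s\ot B_t$, and $\|c\|=\sup\|c(s,t)\|$. The algebras $A_s\ot B_t$ are simple, so the ideals $M_{s,t}=\{c:c(s,t)=0\}$ are primitive. We call them \emph{regular}.

The algebra $C_0(S\times T)$ is central in $D$ and contains an approximate unit. So each $M\in\Prim(D)$ lies over a point $(s,t)$, which depends continuously on $M$. Multiplying by cut-off functions gives
\begin{equation}\label{e:limsup}
\|c+M\|\le\inf_U\ \sup_{(s',t')\in U}\|c(s',t')\|,
\end{equation}
where $U$ runs over the neighbourhoods of $(s,t)$.

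For $s\in Q$, $t\in Q'$ and words $\rho,\rho'$, define a representation of $A_0\odot B_0$ by
\[
\Pi^{s,t}_{\rho,\rho'}(a\otimes b)=\Pi_{\rho,\rho'}(a(s)\otimes b(t)).
\]
A reduced pair $(\rho,\rho')$ is \emph{admissible at} $(s,t)$ if $s=(\rho w,\theta)$ and $t=(\rho'w,\theta')$ for some $w,\theta,\theta'$. For $\omega=(w,\theta,\theta')\in P\times\R^2\times\R^2$, write $\Pi^\omega=\Pi^{(w,\theta),(w,\theta')}_{\emptyset,\emptyset}$. This is the GNS representation of the functional
\[
\phi_\omega(a\otimes b^{\op})=\tau\big(a(w,\theta)\,b(w,\theta')\big),
\]
which depends continuously on $\omega$. Letters act on these triples by $g\omega=(gw,2(\theta-v),2(\theta'-v'))$.

If $J$ is an ideal of $D$, we say that a representation of $A_0\odot B_0$ \emph{annihilates} $J$ if it extends to a representation of $D$ that vanishes on $J$.

\begin{lemma}\label{l:W}
Let $J$ be an invariant ideal of $D$. There is an open set $W(J)\subseteq Z$ with the following property. If $(\rho,\rho')$ is admissible at $(s,t)$ and $s=(w,\theta)$, then $\Pi^{s,t}_{\rho,\rho'}$ annihilates $J$ if and only if $\zeta(w)\notin W(J)$.
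\end{lemma}
\begin{proof}
For $s\in Q$, $t\in Q'$ and arbitrary words, (\ref{e:thetag}) gives
\begin{equation}\label{e:move}
(\id_{M_2}\otimes\Pi^{s,t}_{\rho,\rho'})\circ(\Theta_g\otimes\id)=f(s)\,\Pi^{gs,t}_{g\rho,\rho'} .
\end{equation}
So if $\Pi^{s,t}_{\rho,\rho'}$ annihilates $J$, then so does $\Pi^{gs,t}_{g\rho,\rho'}$. By symmetry, so does $\Pi^{s,gt}_{\rho,g\rho'}$.

Let $\mathcal E$ be the set of $\omega$ for which $\Pi^\omega$ annihilates $J$. This means that $\phi_\omega$ extends to a state of $D$ vanishing on $J$, so $\mathcal E$ is closed. Since $\Pi_{g,g}$ contains $\Pi$, the previous paragraph shows that $g\mathcal E\subseteq\mathcal E$ for every letter $g$.

Let $W(J)$ be the union of the open sets $\zeta(O)$, taken over the non-empty open boxes $O\times U\times U'$ that miss $\mathcal E$. If $\omega=(w,\theta,\theta')\notin\mathcal E$, then $\zeta(w)\in W(J)$. Conversely, suppose that $\zeta(w)\in\zeta(O)$ for such a box. Theorem~\ref{t:res} gives $h\in\mathcal H$ with $h(w)\in O$. There are rational vectors $v,v'$ with $2(\theta-v)\in U$ and $2(\theta'-v')\in U'$. For $g=(h,v,v')$ we have $g\omega\notin\mathcal E$, so $\omega\notin\mathcal E$. This proves the lemma for the pair $(\emptyset,\emptyset)$.

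Now let $(\rho,\emptyset)$ be admissible at $(s,t)$, with $t=(w_0,\theta')$. Letters act bijectively on the $\R^2$ coordinate, so $s=\rho(w_0,\theta_0)$ for some $\theta_0$. Thus $w=\rho w_0$ and $\zeta(w)=\zeta(w_0)$. If $\zeta(w)\notin W(J)$, then $\Pi^{(w_0,\theta_0,\theta')}$ annihilates $J$, and hence so does $\Pi^{s,t}_{\rho,\emptyset}$. Conversely, if $\Pi^{s,t}_{\rho,\emptyset}$ annihilates $J$, then so does $\Pi^{s,\rho t}_{\rho,\rho}$. The latter contains $\Pi^{s,\rho t}_{\emptyset,\emptyset}$, so $\zeta(w)\notin W(J)$. The pair $(\emptyset,\rho)$ is treated in the same way.
\end{proof}

The next lemma is where the density of $i(X\times Y)$ is used.

\begin{lemma}\label{l:approx}
Let $J$ be an invariant ideal of $D$, and let $w\in P$. Suppose that for every neighbourhood $O$ of $w$ there is $(u,u')$ with $\iota(u,u')\in\zeta(O)$ and with $J\subseteq M_{(\nu,u),(\nu,u')}$ for all nodes $\nu$. Then $\zeta(w)\notin W(J)$. In particular $W(\{0\})=\emptyset$, so $\Pi^{s,t}_{\rho,\rho'}$ extends to $D$ whenever $(\rho,\rho')$ is admissible at $(s,t)$.
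\end{lemma}
\begin{proof}
Lemma~\ref{l:forest}(iii) gives points $s_j=(\nu_j,u_j)$ and $t_j=(\nu_j,u'_j)$ such that $J\subseteq M_{s_j,t_j}$, $n(\nu_j)\to\infty$ and $w_{\nu_j}\to w$, and such that the $\R^2$ coordinates of $\pos(s_j)$ and $\pos(t_j)$ are bounded. Passing to a subsequence, we have $s_j\to(w,\theta)$ and $t_j\to(w,\theta')$. The states $a\otimes b^{\op}\mapsto\mathrm{tr}(a(s_j)b(t_j))$ of $D$ vanish on $J$. By Proposition~\ref{p:norms}(i) they converge to $\phi_{(w,\theta,\theta')}$ on $A_0\odot B_0$. Hence $\zeta(w)\notin W(J)$. For $J=\{0\}$ the hypothesis holds at every $w$, because $\zeta$ is open and $\iota$ has dense range.
\end{proof}

Let $(\rho,\rho')$ be admissible at $(s,t)$. By Lemma~\ref{l:reps}, the representation $\Pi^{s,t}_{\rho,\rho'}$ of $D$ is irreducible, and $M_{s,t}$ is the inverse image of the compact operators. Its kernel is therefore a primitive ideal properly contained in $M_{s,t}$. We call these kernels \emph{singular}.

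\begin{lemma}\label{l:seq}
Every convergent sequence $(s_j,t_j)\to(s,t)$ in $S\times T$ has a subsequence for which one of the following holds.
\begin{enumerate}
\item[(i)] $\limsup\|c(s_j,t_j)\|\le\|c(s,t)\|$ for all $c\in D$.
\item[(ii)] Some pair $(\rho,\rho')$ is admissible at $(s,t)$, and $\limsup\|c(s_j,t_j)\|\le\|\Pi^{s,t}_{\rho,\rho'}(c)\|$ for all $c\in D$. Moreover $i(\xi(s_j),\eta(t_j))\to\zeta(w)$, where $s=(w,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ lies in the piece of a node $\nu$, we may work in the direct summand $C_0(P_X)\otimes A_\nu\otimes B_0$ of $D$. This is a continuous bundle over $P_X\times T$, so (i) holds. The same applies if $t$ lies in a node piece.

Otherwise the sites $\nu_j$ and $\nu'_j$ of $s_j$ and $t_j$ have depths tending to infinity. It suffices to prove the inequalities when $c$ is a finite sum of tensors of the spanning elements of $A_0$ and $B_0$. Then $c_0=c(s,t)$ belongs to $\cP\odot\cP^{\op}$, and $\|c(s_j,t_j)-c_0(\nu_j,\nu'_j)\|\to0$. If no type occurs infinitely often among the pairs $(\nu_j,\nu'_j)$, then Proposition~\ref{p:norms}(ii) gives (i).

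So assume that $(\nu_j,\nu'_j)=(\rho\mu_j,\rho'\mu_j)$ for all $j$, with $(\rho,\rho')$ reduced. Then $s\in Q$ and $t\in Q'$. As $\mu_j$ is one of $\nu_j,\nu'_j$, the points $w_{\mu_j}$ converge to some $w_0$. By Lemma~\ref{l:forest}(ii), the first coordinates of $s$ and $t$ are $\rho w_0$ and $\rho'w_0$, so the pair is admissible. The inequality in (ii) follows from Proposition~\ref{p:norms}(ii) and Lemma~\ref{l:reps}(i). Write $s_j=(\nu_j,u_j)$ and $t_j=(\nu'_j,u'_j)$. By Lemma~\ref{l:base}, $u_j\in\DD_{\nu_j}\subseteq\DD_{\mu_j}$ and $u'_j\in\DD'_{\nu'_j}\subseteq\DD'_{\mu_j}$ for large $j$. Hence $\iota(u_j,u'_j)\to\zeta(w_0)=\zeta(w)$ by Lemma~\ref{l:forest}(ii).
\end{proof}

\begin{proposition}\label{p:prim}
Every primitive ideal of $D$ is regular or singular.
\end{proposition}
\begin{proof}
Let $\pi$ be an irreducible representation whose kernel lies over $(s,t)$. If $\pi(M_{s,t})=0$, then $\ker\pi=M_{s,t}$ by maximality. Suppose that $\pi(M_{s,t})\ne0$. By (\ref{e:limsup}) and Lemma~\ref{l:seq},
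\[
\|\pi(c)\|\le\sup_{(\rho,\rho')}\|\Pi^{s,t}_{\rho,\rho'}(c)\|\qquad(c\in M_{s,t}),
\]
where the supremum is over the pairs admissible at $(s,t)$. Each operator on the right is compact. Approximating $c$ by polynomial sections and using Lemma~\ref{l:reps}(ii), we see that for each $\varepsilon>0$ only finitely many of them have norm above $\varepsilon$. So the direct sum of these representations maps $M_{s,t}$ into the compact operators, and $\pi|_{M_{s,t}}$ factors through its image. Every irreducible representation of an algebra of compact operators is contained in the identity representation. Hence $\pi$ is equivalent to some $\Pi^{s,t}_{\rho,\rho'}$ on the ideal $M_{s,t}$, and therefore on $D$.
\end{proof}

Define $\Lambda:\Prim(D)\to Z$ as follows. If $M$ lies over $(s,t)$, put
\[
\Lambda(M)=\begin{cases}i(\xi(s),\eta(t))&\text{if $M$ is regular},\\ \zeta(w)&\text{if $M$ is singular and }s=(w,\theta).\end{cases}
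\]
In both cases we have, by (\ref{e:hyp}),
\begin{equation}\label{e:rLambda}
r(\Lambda(M))=(\xi(s),\eta(t))\qquad\text{and}\qquad\Lambda(M)\ge\Lambda(M_{s,t}).
\end{equation}

\begin{lemma}\label{l:cont}
The map $\Lambda$ is continuous and surjective.
\end{lemma}
\begin{proof}
It is surjective because $\Lambda(\ker\Pi^{(w,0,0)})=\zeta(w)$. The space $\Prim(D)$ is second countable. So it suffices to show that any convergent sequence $M_j\to M$ has a subsequence with $\Lambda(M_j)\to\Lambda(M)$. The underlying points satisfy $(s_j,t_j)\to(s,t)$.

If $M$ is regular, then $\Lambda(M_j)\ge i(\xi(s_j),\eta(t_j))\to\Lambda(M)$, which is enough. Suppose that $M$ is singular. If infinitely many $M_j$ are singular, the conclusion follows from the continuity of $\zeta$. Otherwise we may assume that $M_j=M_{s_j,t_j}$, and apply Lemma~\ref{l:seq}. Since $\|c+M\|\le\liminf\|c+M_j\|$, alternative (i) would give $M_{s,t}\subseteq M$, which is false. So alternative (ii) holds, and $\Lambda(M_j)\to\Lambda(M)$.
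\end{proof}

For an open set $W\subseteq Z$, let $J(W)$ be the ideal of $D$ corresponding to the open set $\Lambda^{-1}(W)$.

\begin{theorem}\label{t:inv}
The map $W\mapsto J(W)$ is an order isomorphism from the open subsets of $Z$ onto the invariant ideals of $D$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:cont}, the map is an order embedding.

\emph{Each $J(W)$ is invariant.} By symmetry we consider only the maps on $A_0$. Let $c\in J(W)$. Let $\pi$ be an irreducible representation whose kernel $M$ lies over $(s,t)$, with $\Lambda(M)\notin W$. We must show that $\pi$ vanishes on $(\Theta_0\otimes\id)(c)$ and on the entries of $(\Theta_g\otimes\id)(c)$. By (\ref{e:rLambda}),
\begin{equation}\label{e:vanish}
c(s',t)=0\quad\text{whenever }\xi(s')\le\xi(s).
\end{equation}
Let $\pi_B$ be the representation of $B_t$ associated with $\pi$. Then
\[
\pi\big((\Theta_0\otimes\id)(c)\big)=f(s)\,\pi_B\Big(\int(\tau_{s'}\otimes\id)(c(s',t))\,d\mu_s(s')\Big)=0 .
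\]
If $M$ is regular, then (\ref{e:thetag}) and (\ref{e:vanish}) likewise give $((\Theta_g\otimes\id)(c))(s,t)=0$. Suppose that $M$ is singular. By (\ref{e:move}), $(\id\otimes\pi)\circ(\Theta_g\otimes\id)$ is a multiple of a representation of $D$ in which $C_0(S\times T)$ acts by evaluation at $(gs,t)$. Its kernel is an intersection of primitive ideals $M'$ lying over $(gs,t)$. For each of them, $\Lambda(M')$ is $\Lambda(M)$ or $i(r(\Lambda(M)))$. Neither point is in $W$, so $c\in M'$, as required.

\emph{Each invariant ideal $J$ equals $J(W)$, where $W=W(J)$.} We show that $J\subseteq M$ if and only if $\Lambda(M)\notin W$. For singular $M$ this is Lemma~\ref{l:W}.

To deal with regular ideals, suppose that $J\subseteq M_{s,t}$, and let $c\in J$ be positive. Invariance under $\Theta_0\otimes\id$ gives
\[
\int(\tau_{s'}\otimes\tau_t)(c(s',t))\,d\mu_s(s')=0 .
\]
The integrand is continuous and non-negative, so it vanishes on $\mathrm{supp}\,\mu_s={\downarrow}s$. The trace $\tau_{s'}\otimes\tau_t$ is faithful, by simplicity. Hence $J\subseteq M_{s',t}$ for all $s'\in{\downarrow}s$. The same argument applies in the second variable. In particular, whether $J\subseteq M_{s,t}$ depends only on $(x,y)=(\xi(s),\eta(t))$.

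Choose $w\in P$ with $\zeta(w)=i(x,y)$. If $i(x,y)\notin W$, then
\[
J\subseteq\ker\Pi^{(w,0,0)}\subseteq M_{(w,0),(w,0)} .
\]
As $r\zeta(w)=(x,y)$, it follows that $J\subseteq M_{s,t}$. Conversely, suppose that $J\subseteq M_{s,t}$, and choose $u\in\xi_0^{-1}(x)$ and $u'\in\eta_0^{-1}(y)$. Then $\iota(u,u')=\zeta(w)$, and $J\subseteq M_{(\nu,u),(\nu,u')}$ for every node $\nu$. Lemma~\ref{l:approx} gives $i(x,y)\notin W$.
\end{proof}

\section{The primitive ideal space of the minimal tensor product}\label{s:main}

\begin{theorem}\label{t:main}
Let $X$, $Y$ and $Z$ be non-empty topological spaces, and let $i:X\times Y\to Z$ and $r:Z\to X\times Y$ be maps. The following are equivalent.
\begin{enumerate}
\item[(i)] There are separable C$^{\ast}$-algebras $A$ and $B$, and homeomorphisms
\[
X\cong\Prim(A),\qquad Y\cong\Prim(B),\qquad Z\cong\Prim(A\ot B),
\]
under which $i=\Phi$ and $r=\Psi$.
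\item[(ii)] $X$, $Y$ and $Z$ are Dini spaces, $i$ and $r$ are continuous, $r\circ i=\id$, the range of $i$ is dense, and $i(r(z))\in\overline{\{z\}}$ for every $z\in Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) is (\ref{e:known}). Assume (ii). Let $A_0$ and $B_0$ be the algebras of \S\ref{s:bundles}, with their families of completely positive maps, and let $A$ and $B$ be given by Proposition~\ref{p:pimsner}.

For an open set $U\subseteq X$, let $A_0(U)$ be the ideal of sections that vanish outside $\xi^{-1}(U)$. It is invariant, by (\ref{e:theta0}) and (\ref{e:thetag}). Conversely, suppose that the ideal of sections vanishing on a closed set $S_1\subseteq S$ is invariant under $\Theta_0$. Then ${\downarrow}s\subseteq S_1$ for all $s\in S_1$, so $S\setminus S_1$ is the inverse image of the open set $\xi(S\setminus S_1)$. By Proposition~\ref{p:pimsner}, the ideals $A(U)$ generated by the $A_0(U)$ therefore give an isomorphism from the lattice of open subsets of $X$ onto the lattice of ideals of $A$. The same holds for $Y$ and $B$.

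By Corollary~\ref{c:pimsner} and Theorem~\ref{t:inv}, the lattice of open subsets of $Z$ is isomorphic to the lattice of ideals of $A\ot B$. An isomorphism between the lattices of open sets of two sober spaces is induced by a homeomorphism. This gives the three homeomorphisms in (i).

By (\ref{e:rLambda}), we have $J(r^{-1}(U\times Y))=A_0(U)\ot B_0$, and this generates the ideal $A(U)\ot B$. The primitive ideals not containing $A(U)\ot B$ form the set $\Psi^{-1}(U\times Y)$. Hence $r^{-1}(U\times Y)=\Psi^{-1}(U\times Y)$ for all open $U$. The same holds in the second variable, so $r=\Psi$. Finally, by (\ref{e:known}) and (ii), both $\Phi(x,y)$ and $i(x,y)$ are least elements of the fibre $r^{-1}(x,y)$. Since $Z$ is a $T_0$ space, they are equal.
\end{proof}

\begin{remark}
Unless $i$ is surjective, neither $A$ nor $B$ can be exact. Tensoring each factor with $\mathcal O_2\otimes K(\ell^2)$ changes none of the spaces or maps, so both algebras may be taken stable and $\mathcal O_2$-absorbing. The theorem prescribes the spaces $X$ and $Y$ and not the algebras. It does not describe the ideals of a given tensor product such as $B(H)\ot B(H)$.
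\end{remark}

\section{Examples}\label{s:examples}

Our first example shows that the failure of a single short exact sequence to remain exact can be arbitrarily complicated, even when the factors have as few ideals as possible.

\begin{example}
Let $Z_0$ be a Dini space, or the empty space. Let $Z=Z_0\sqcup\{0,1\}$, with open sets $\emptyset$, $Z$, and $U\cup\{1\}$ for $U$ open in $Z_0$. This is a Dini space. Let $X$ be the subspace $\{0,1\}$, and let $Y$ be a point. Take $i$ to be the inclusion, and let $r$ be the retraction that sends $Z_0$ to $0$. Condition (ii) of Theorem~\ref{t:main} holds.

We obtain a separable C$^{\ast}$-algebra $A$ with exactly one ideal $I$ other than $\{0\}$ and $A$, and a simple separable C$^{\ast}$-algebra $B$. The ideal $I\ot B$ corresponds to the open set $\{1\}$, and $\ker(q_I\otimes\id)$ corresponds to $Z\setminus\{0\}$. Hence
\[
\Prim\Big(\frac{\ker\big(A\ot B\to(A/I)\ot B\big)}{I\ot B}\Big)\cong Z_0 .
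\]
Taking $Z_0$ finite, we see that every finite distributive lattice is the lattice of ideals between $I\ot B$ and $\ker(q_I\otimes\id)$ for some such pair. In particular, for each $n\ge3$ there are algebras with three and two ideals whose minimal tensor product has exactly $n$ ideals. \qed
\end{example}

Now suppose that $X=\Prim(A)$ and $Y=\Prim(B)$ are Hausdorff. Then $A$ and $B$ are continuous bundles with simple fibres, and their Glimm ideals are their primitive ideals. Put
\[
\mathrm{Disc}(A,B)=\{(x,y)\in X\times Y:\Delta(x,y)\ne\Phi(x,y)\}.
\]
For $c\in A\ot B$, the function $(x,y)\mapsto\|c+\Phi(x,y)\|$ is lower semicontinuous, and its upper semicontinuous envelope is $\|c+\Delta(x,y)\|$. So $\mathrm{Disc}(A,B)$ is the set of points at which the fibrewise tensor product of~\cite{kw,arch} is discontinuous. The question whether $\Delta$ and $\Phi$ can differ on Glimm ideals was raised in~\cite[\S5]{mcc}, and it is known that they can~\cite{mcc2}. We can now say exactly where.

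\begin{corollary}
Let $X$ and $Y$ be non-empty, second countable, locally compact Hausdorff spaces. A set $E\subseteq X\times Y$ equals $\mathrm{Disc}(A,B)$, for some separable C$^{\ast}$-algebras with $\Prim(A)=X$ and $\Prim(B)=Y$, if and only if $E$ is a meagre $F_\sigma$ set.
\end{corollary}
\begin{proof}
Use the notation of Theorem~\ref{t:main}. The hull of $\Delta(x,y)$ is $r^{-1}(x,y)$, and the hull of $\Phi(x,y)$ is $\{i(x,y)\}$. So $\mathrm{Disc}(A,B)=r(Z\setminus i(X\times Y))$.

A point $z$ lies outside $i(X\times Y)$ exactly when some open set contains $z$ but not $i(r(z))$. Hence $\mathrm{Disc}(A,B)$ is a countable union of sets $r(K)\setminus i^{-1}(W)$, with $K$ compact, $W$ open and $K\subseteq W$. Such a set is closed. By density of the range of $i$, we have $r(W)\subseteq\overline{i^{-1}(W)}$. So the set lies in the boundary of $i^{-1}(W)$, and is nowhere dense.

Conversely, let $E=\bigcup_nE_n$ with each $E_n$ closed and nowhere dense. Put
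\[
Z=(X\times Y)\sqcup\bigsqcup_n(E_n\times\{n\}),
\]
with the obvious maps $i$ and $r$. For $U\subseteq X\times Y$ write $U^{(n)}=r^{-1}(U\setminus E_n)\cup((U\cap E_n)\times\{n\})$. The sets $r^{-1}(U)$ and $U^{(n)}$, for $U$ open, form a base for a second countable $T_0$ topology on $Z$. The maps $i$ and $r$ are continuous and satisfy (\ref{e:hyp}); the range of $i$ is dense because each $E_n$ is nowhere dense.

Let $i_n:X\times Y\to Z$ send $p\in E_n$ to $(p,n)$, and agree with $i$ elsewhere. This map is continuous. For compact $K$, the sets $r^{-1}(K)$ and $K^{(n)}$ are the upward closures of $i(K)$ and $i_n(K)$, so they are compact. Thus $Z$ is locally compact. An irreducible closed set lies in a single fibre of $r$, in which the points $(p,n)$ are isolated. It is therefore $\{p\}$ or $\{p,(p,n)\}$, so $Z$ is sober. Theorem~\ref{t:main} now gives $A$ and $B$ with $\mathrm{Disc}(A,B)=E$.
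\end{proof}

\end{document}
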